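\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Tangent Hyperplanes to Subriemannian Balls\\ in Any Corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a second order condition, with no bound on the corank, for subriemannian balls to have tangent hyperplanes along a shortest path and for the nearby spheres to be Lipschitz hypersurfaces. For regular extremals of analytic structures the condition is also necessary.
\end{abstract}

\section{Introduction}

Let $\gamma:[0,r]\to M$ be a unit speed shortest path in a subriemannian manifold. Agrachev \cite{A}, extending a result of Tr\'elat \cite{T}, proved that the ball of center $\gamma(0)$ and radius $t\in(0,r)$ has a tangent hyperplane at $\gamma(t)$, provided that every geodesic of the structure has corank~1. This assumption is generic \cite{CJT}, but it fails in products and in many Carnot groups. It cannot simply be dropped: flat Martinet balls have corners along a geodesic of corank~2 \cite{ABCK}.

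We show that what matters is the number of Lagrange multipliers of small Morse index. A geodesic of corank $m$ is called {\it essentially of corank 1} if all its multipliers outside one line have index at least $m-1$. Theorem~1 gives a tangent hyperplane at every point of $\gamma$ lying between two such arcs. Their coranks are arbitrary, and nothing is assumed about the other geodesics.

Theorem~2 passes from one point to a neighborhood. If all shortest paths to the point satisfy the same condition, then the nearby spheres are Lipschitz graphs whose slopes tend to zero at the point. Theorem~3 says more in the setting of \cite{A}: the graphs are semiconvex, the contact with the hyperplane is quadratic, and the ball has a tangent cone at every point of the sphere. Apart from countably many radii, tangent hyperplanes exist almost everywhere on the sphere.

Theorem~4 is the converse of Theorem~1 for normal extremals, and for abnormal extremals with the strong Legendre condition, in analytic structures. For more degenerate extremals we have no necessary and sufficient condition. Remark~4 shows that none can be expressed by jets of a fixed order.

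Lipschitz regularity of spheres was proved by Rifford \cite{R1} for almost all radii and by Le Donne and Nicolussi Golo \cite{LN} in Carnot groups, in the absence of abnormal shortest paths. Rizzi and Rovelli \cite{RR} proved it for small radii when all abnormal multipliers of the shortest paths of the nilpotent approximation have large index. In these works the distance itself is locally Lipschitz. Here it need not be, since strictly abnormal shortest paths are allowed.

The comparison of index and corank comes from Agrachev and Sarychev \cite{AS1}; we carry it out by penalization, as in \cite{Ar}. Local minima of the distance on curves transversal to a hyperplane were used by Rifford \cite{R2} for the minimizing Sard conjecture. Lemma~3 is an interior sphere property of a kind familiar in time optimal control \cite{CN}. The estimates in Lemma~5 and in the examples are close to those that prove the minimality of abnormal arcs \cite{LS,AS2,B}.

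\section{Subriemannian structures}

Our general reference is \cite{ABB}. Let $M$ be a connected smooth manifold of dimension $n$ with a bracket generating family of smooth vector fields $X_1,\ldots,X_k$. The fields may be linearly dependent, so every subriemannian structure can be presented in this way. Put $X_v=\sum v_iX_i$ for $v\in\mathbb R^k$. A horizontal path is a solution of $\dot\gamma=X_{u(\tau)}(\gamma)$, and its length is the least value of $\int|u|\,d\tau$ over the controls that generate it. The resulting distance $\delta$ is continuous. We fix $q_0\in M$ and set
$$
d=\delta(q_0,\cdot),\qquad B(t)=\{d\le t\},\qquad S(t)=\{d=t\}.
$$
For $t>0$ the ball $B(t)$ is the closure of $\{d<t\}$. Differences of points, segments and Euclidean norms below refer to local coordinates.

\begin{definition}
A covector $\lambda\in T_q^*M$ supports a set $A$ at $q$ if $\lambda(p-q)\le o(|p-q|)$ as $p\to q$, $p\in A$.

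Let $q\in S(t)$ and $\lambda\ne0$. We call $\ker\lambda$ the tangent hyperplane to $B(t)$ at $q$, and $\lambda$ an outer normal, if for every $\eta>0$ and all $p\ne q$ sufficiently close to $q$
$$
\lambda(p-q)\ge\eta|p-q|\ \Rightarrow\ p\notin B(t),\qquad
\lambda(p-q)\le-\eta|p-q|\ \Rightarrow\ p\in B(t).
$$
\end{definition}

This is the definition of \cite{A} tested on all $C^1$ curves rather than on smooth ones, so it implies that definition. If a tangent hyperplane exists, then the covectors supporting the ball are the nonnegative multiples of an outer normal. The {\it tangent cone} to $B(t)$ at $q$ is the Kuratowski limit of $(B(t)-q)/s$ as $s\to0^+$, when this limit exists.

\section{The endpoint map}

The endpoint map $F$ sends a control $u\in L_2([0,1],\mathbb R^k)$ to the final point of its trajectory issued from $q_0$. It is defined on an open set, where it is smooth and sequentially weakly continuous. Its second differential is compact, and $d(F(u))\le\|u\|$. We call $u\ne0$ a {\it minimizer} for $q$ if $F(u)=q$ and $d(q)=\|u\|$. Minimizers correspond to shortest paths of constant speed.

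Let $u$ be a minimizer for $q$, with trajectory $\gamma$. We set
$$
E_u=D_uF(u^\perp),\qquad K_u=u^\perp\cap\ker D_uF .
$$
The {\it corank} is $m=\mathrm{codim}\,E_u\ge1$; then $\mathrm{codim}\,K_u=n+1-m$. A {\it multiplier} is a covector $\lambda\in E_u^\perp$. Equivalently, $\lambda D_uF=\nu\langle u,\cdot\rangle$ for some $\nu\in\mathbb R$. Its {\it second variation} is the quadratic form
$$
Q_\lambda(v)=\nu\|v\|^2-\lambda D_u^2F(v,v),\qquad v\in\ker D_uF .
$$
The {\it index} of $\lambda$ is the supremum of the dimensions of the subspaces of $K_u$ on which $Q_\lambda$ is negative definite.

Transporting a multiplier by the flow of $X_{u(\tau)}$ we obtain a {\it lift} $\lambda_\tau\in T^*_{\gamma(\tau)}M$, which satisfies $\langle\lambda_\tau,X_i\rangle=\nu u_i(\tau)$. The lift is {\it normal} if $\nu\ne0$ and {\it abnormal} if $\nu=0$. An abnormal lift that annihilates all $[X_i,X_j]$ is a {\it Goh lift}. A path without normal lifts is {\it strictly abnormal}. We use three known facts \cite{ABB,AS1}.
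\begin{itemize}
\item[(F1)] Let $B(r)$ be compact, $0<d(q)<r$ and $p_j\to q$. Then minimizers for $p_j$ exist for large $j$, and any sequence of them has a subsequence converging strongly to a minimizer for $q$.
\item[(F2)] An abnormal multiplier of finite index has a Goh lift.
\item[(F3)] Lifts with $\nu=1$ are the solutions of the Hamiltonian system with Hamiltonian $\frac12\sum\langle\lambda,X_i\rangle^2$. Short arcs of their projections are the unique shortest paths between their endpoints.
\end{itemize}

\begin{definition}
A shortest path of corank $m$ is essentially of corank 1 if it has a multiplier $\lambda\ne0$ such that every multiplier outside $\mathbb R\lambda$ has index at least $m-1$. We then fix such a $\lambda$ and put $H_u=\ker\lambda$.
\end{definition}

The condition is automatic for $m=1$. By (F2), it holds for a strictly abnormal path of any corank whose Goh lifts are all proportional. In particular, it holds for every strictly abnormal shortest path through a point where the fields $X_i,[X_i,X_j]$ span a hyperplane.

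These notions apply to any arc of a shortest path, and a linear change of time does not affect them. Neither does reversal. Indeed, let $P^v$ be the flow map of the control $v$. Then $F(v)=P^v(q_0)$, while the reversed control leads from $q$ to $\bar F(v)=(P^v)^{-1}(q)$. Thus $F(v)-q=-R(v)(\bar F(v)-q_0)$ near $u$, with a smooth invertible matrix $R(v)$, and $-R(u)$ identifies the multipliers and their second variations.

\begin{lemma}
Let $u$ be a minimizer for $q\in S(t)$ and let $\mu\ne0$ support $B(t)$ at $q$. Then $\mu$ is a multiplier and $Q_\mu\ge0$ on $\ker D_uF$. If $u$ is essentially of corank 1, then $\ker\mu=H_u$.
\end{lemma}

\noindent{\bf Proof.} For $v\perp u$ the curve $p(s)=F\bigl(t(u+sv)/\|u+sv\|\bigr)$ lies in $B(t)$ and has velocity $D_uFv$ at $s=0$. Hence $\mu\perp E_u$. If $v\in K_u$, then $p(s)-q=O(s^2)$ and $\mu(p(s)-q)=-\frac{s^2}2Q_\mu(v)+O(s^3)$, so $Q_\mu(v)\ge0$. If $v\in\ker D_uF\setminus K_u$, then $\nu=0$ and we may assume $\langle u,v\rangle<0$. The same argument then applies to $p(s)=F(u+sv)$, $s>0$. The last assertion is clear for $m=1$, and for $m\ge2$ it holds because $\mu$ has index $0<m-1$.\quad$\square$

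\medskip\noindent{\bf Example.} Let $j\in\{1,2\}$ and let $a>j$ be even. In $\mathbb R^3$ consider
$$
X_1=\partial_x,\quad X_2=(1+x^j)\partial_y+x^a\partial_z,\qquad\gamma(\tau)=(0,\tau,0). \eqno(1)
$$
Take a trajectory issued from the origin with $|u|\le1$ on $[0,t]$, and put $\beta=\max|x|$, $e=t-y(t)$. Then $\int(1-u_2)\le e+t\beta^j$ and
$$
\frac{\beta^{a+1}}{a+1}\le\int_0^tx^a\,d\tau=z(t)+\int_0^tx^a(1-u_2)\,d\tau\le z(t)+\beta^a(e+t\beta^j).
$$
If $2(a+1)t\beta^{j-1}\le1$, it follows that
$$
\frac{\beta^{a+1}}{a+1}\le\int_0^tx^a\,d\tau\le2\bigl(z(t)+\beta^ae\bigr). \eqno(2)
$$
In particular, $z(t)=0$ and $e\le0$ force $\beta=0$. So $\gamma|_{[0,r]}$ is the unique shortest path between its endpoints if $j=1$ and $r$ is small. The same is true for $j=2$ and any $r$, if $M$ is a sufficiently thin slab $\{|x|<\varepsilon\}$. For $j=1$ all arcs of $\gamma$ are strictly abnormal of corank 1. For $j=2$ they have corank 2.

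\section{Main results}

In this section $\gamma:[0,r]\to M$ is a unit speed shortest path with $\gamma(0)=q_0$.

\begin{theorem}
Let $0<t<r$. If each of $\gamma|_{[0,t]}$ and $\gamma|_{[t,r]}$ contains an arc that is essentially of corank 1, then $B(t)$ has a tangent hyperplane at $\gamma(t)$.
\end{theorem}

In the next three theorems the ball $B(r)$ is assumed compact.

\begin{theorem}
Let $q\in S(t)$, $0<t<r$, and let all shortest paths from $q_0$ to $q$ be essentially of corank 1. Assume that $B(t)$ has a tangent hyperplane at $q$. Take coordinates $(x,y)\in\mathbb R^{n-1}\times\mathbb R$ centered at $q$ in which $dy$ is an outer normal. Then there is a continuous function $h$ such that, near $q$ and for $\rho$ close to $t$,
$$
B(\rho)=\{y\le h(x,\rho)\},\qquad S(\rho)=\{y=h(x,\rho)\}.
$$
The Lipschitz constant of $h$ in $x$ on $\{|x|\le\varepsilon,\ |\rho-t|\le\varepsilon\}$ tends to $0$ with $\varepsilon$.
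\end{theorem}

\begin{theorem}
{\rm(a)} Let $q\in S(t)$, $0<t<r$, and let all minimizers $u$ for $q$ have corank 1. Then $B(t)$ has a tangent cone at $q$, which is a union of closed half-spaces bounded by the hyperplanes $E_u$. If it is a single half-space, then the tangent hyperplane exists and $h(x,\rho)+C|x|^2$ is convex in $x$ for some $C$. This is the case if a shortest path from $q_0$ continues past $q$, remaining shortest, by an arc of corank 1; then also $|h(x,t)|\le C|x|^2$.

{\rm(b)} Let all shortest paths from $q_0$ of length less than $r$ have corank 1. Then every sphere $S(t)$, $0<t<r$, has finite $(n-1)$-dimensional Hausdorff measure with respect to any Riemannian metric. For all but countably many $t$, the ball $B(t)$ has a tangent hyperplane at almost every point of $S(t)$, and $S(t)$ is a Lipschitz hypersurface outside a closed null set.
\end{theorem}

Suppose now that the structure is given by a distribution of constant rank, and use local orthonormal frames. A lift $\lambda_\tau$ of $\gamma$ is {\it regular} if either $\nu>0$, or it is a Goh lift, $\gamma$ is $C^1$, and the strong Legendre condition holds:
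$$
\langle\lambda_\tau,[X_v,[X_v,X_{u(\tau)}]]\rangle<0,\qquad 0\ne v\perp u(\tau),\quad 0\le\tau\le r. \eqno(3)
$$
The lifts and their regularity do not depend on the frame.

\begin{theorem}
Let the distribution and the metric be real-analytic, and let $\gamma$ have a regular lift $\lambda_\tau$. The following properties are equivalent.
\begin{itemize}
\item[\rm(a)] $B(t)$ has a tangent hyperplane at $\gamma(t)$ for every $t\in(0,r)$.
\item[\rm(b)] It has one for some arbitrarily small values of $t$.
\item[\rm(c)] It has one for two values $t<t'$ in $(0,r]$, and $\lambda_{t'}$ is an outer normal.
\item[\rm(d)] All arcs of $\gamma$ are essentially of corank 1.
\item[\rm(e)] Every normal or Goh lift of $\gamma$ is a multiple of $\lambda_\tau$.
\end{itemize}
If they hold, then Theorem 2 applies at $\gamma(t)$ for every $t\in(0,r)$.
\end{theorem}

\noindent{\bf Remark 1.} In step 2 there are no nonzero Goh lifts. By Lemma~1 and (F2), an outer normal is then a multiplier with $\nu>0$. Thus, in a complete analytic structure of step 2, a shortest path of corank greater than 1 contains at most one point $\gamma(t)$ at which $B(t)$ has a tangent hyperplane.

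\medskip\noindent{\bf Remark 2.} All coranks occur in Theorems 1 and 2. Multiply the structure (1), with $j=1$, $a=2$, by a step 2 Carnot group whose second layer has dimension $m-1$. The arcs of $(\gamma,0)$ are strictly abnormal, have corank $m$, and their Goh lifts are the multiples of $dz$.

The spheres in this example are not $C^1$ in any neighborhood of $(\gamma(t),0)$. Indeed, by Theorem~2 the sphere of the first factor contains points $p$ with $x\ne0$ arbitrarily close to $\gamma(t)$. No abnormal path ends at $p$, so the distance of the first factor is Lipschitz near $p$. The squared distance in the group is at least $c|w|$, where $w$ is any coordinate of the second layer. Hence neither $\partial_w$ nor $-\partial_w$ is a limit of secant directions of the ball at $(p,0)$, and there is no tangent hyperplane at that point.

\medskip\noindent{\bf Remark 3.} Definition 2 goes beyond the Goh condition. Take (1) with $j=2$, $a=4$. On an arc of length $\ell$ the multiplier $\nu\,dy+c\,dz$ has second variation $\nu\int(\dot x^2+v_2^2-2x^2)\,d\tau$, where $\dot x=v_1$ and $x$ vanishes at both ends. Its index is positive if $\nu\ne0$ and $\ell>\pi/\sqrt2$. By Theorem~1, tangent hyperplanes exist for $\pi/\sqrt2<t<r-\pi/\sqrt2$. By Theorem~4, applied to a short initial arc, they do not exist for small $t$. So the condition on the outer normal in (c) cannot be omitted.

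\medskip\noindent{\bf Remark 4.} Without regularity, no jet of a fixed order decides the question. Take (1) with $j=1$, $a\ge4$ and small $t$. Add a fourth coordinate $w$, and add the term $x^b\partial_w$ to $X_2$. The structures with $b=a+2$ and $b=a-1$ have the same $(a-2)$-jet along $\gamma$. For $p\in B(t)$ tending to $q=\gamma(t)$, inequality (2) gives $\int x^a=O(|p-q|)$ and $\beta\to0$.

If $b=a+2$, then $|w|\le\beta^2\int x^a=o(|p-q|)$, and there is no tangent hyperplane.

If $b=a-1$, then $-dz$ is an outer normal. It supports the ball by (2). For the other inclusion put $\varphi(\tau)=\sin(2\pi\tau/t)$ and take the paths with $x=s(\varphi+\psi)$, $u_2=\sqrt{1-\dot x^2}$, where $\psi\in C^1$, $\psi(0)=0$. Then $z(t)=\varsigma^a$ with $\varsigma=s\bigl(\int(\varphi+\psi)^au_2\bigr)^{1/a}$. The functions
$$
\varsigma,\qquad x(t)/\varsigma,\qquad (y(t)-t)/\varsigma,\qquad w(t)/\varsigma^{a-1}
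$$
are smooth in $(s,\psi)$ and vanish at $(0,0)$. Their differentials there are independent, because so are the functionals $\psi(t)$, $\int\psi$, $\int\varphi^{a-2}\psi$. Hence $B(t)$ contains all points with small $z>0$, $|x|+|y-t|\le cz^{1/a}$ and $|w|\le cz^{1-1/a}$. Near $q$ these include every cone $z\ge\eta|p-q|$.

\medskip\noindent{\bf Proof of Theorem 1.} The main step is the following lemma.

\begin{lemma}
Let $u$ be a minimizer that is essentially of corank 1. Fix coordinates near $F(u)$ and a compact set $\Xi$ of unit vectors not meeting $H_u$. There is $\kappa>0$ such that, for every minimizer $v$ with $\|v-u\|<\kappa$ and every $\xi\in\Xi$, at least one of the two segments $F(v)\pm(0,\kappa]\xi$ is contained in $\{d<\|v\|\}$.
\end{lemma}

\noindent{\bf Proof.} Suppose not. Then there are minimizers $v_j\to u$ and closed segments $\Gamma_j$ shrinking to $F(u)$, with directions $\xi_j\to\xi\notin H_u$, such that $F(v_j)$ is interior to $\Gamma_j$ and $d\ge\|v_j\|$ at both ends of $\Gamma_j$.

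Let $\mathcal U$ be a small closed ball around $u$ in $L_2$. Minimize $\|w\|^2+\|w-v_j\|^4$ on the weakly compact set $\mathcal U\cap F^{-1}(\Gamma_j)$. The value at $v_j$ is $\|v_j\|^2$, and the values over the ends of $\Gamma_j$ are not smaller. So there is a minimum point $w_j$ with $F(w_j)$ interior to $\Gamma_j$. We have
$$
\|w_j-v_j\|^4\le\|v_j\|^2-d(F(w_j))^2\to0,
$$
hence $w_j\to u$. Let $\pi_j$ be the orthogonal projection of $\mathbb R^n$ with kernel $\mathbb R\xi_j$. Near $w_j$ the constraint is just $\pi_j(F(w)-F(w_j))=0$. Put
$$
J_j(w)=\tfrac12\bigl(\|w\|^2+\|w-v_j\|^4+\|w-w_j\|^4\bigr)
$$
and minimize $J_j(w)+\frac l2|\pi_j(F(w)-F(w_j))|^2$ on a small closed ball around $w_j$. As $l\to\infty$, the minimum points converge strongly to $w_j$. Indeed, the minimum is at most $J_j(w_j)$, so their weak limits satisfy the constraint. The lower limit of the sum of the first two terms of $J_j$ is therefore at least $J_j(w_j)$, and the third term tends to zero.

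Choose $l$ so that a minimum point $\tilde w_j$ is interior to the ball and $\|\tilde w_j-w_j\|<1/j$. Regard $\mu_j=-l\pi_j(F(\tilde w_j)-F(w_j))$ as a covector; it annihilates $\xi_j$. At the point $\tilde w_j$ we have
$$
\mu_jDF=DJ_j,\qquad D^2J_j-\mu_jD^2F\ge0\ \ \mathrm{on}\ \ K_j=\ker(\pi_jDF). \eqno(4)
$$
Note that $\mathrm{codim}\,K_j\le n-1$ and $K_j\subset\ker DJ_j$. At these points $DJ_j\to\langle u,\cdot\rangle$ and $D^2J_j\to\|\cdot\|^2$. In particular, $|\mu_j|$ is bounded away from zero. Along a subsequence, $\mu_j/|\mu_j|\to\mu$ and $1/|\mu_j|\to\nu$, where $\mu D_uF=\nu\langle u,\cdot\rangle$.

The multiplier $\mu\ne0$ annihilates $\xi\notin H_u$. By Definition~2, $Q_\mu$ is negative definite on a subspace $N\subset K_u$ of dimension $m-1$. Let $W$ be a complement of $K_u$ in $L_2$. Then $\dim(N\oplus W)=n$, so $N\oplus W$ contains a unit vector of each $K_j$. Let $w$ be a limit of these vectors. We have $w\perp u$ and $D_uFw\in E_u\cap\mathbb R\xi=0$. Thus $w$ is a unit vector of $N$. But (4) gives $Q_\mu(w)\ge0$, a contradiction.\quad$\square$

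\medskip
Take coordinates centered at $q=\gamma(t)$ and consider the disjoint open sets
$$
O_1=\{d<t\},\qquad O_2=\{\delta(\gamma(r),\cdot)<r-t\}.
$$
Let $\gamma|_{[t_1,t_2]}$, $t_2\le t$, be essentially of corank 1. The flow of the control of $\gamma$ from time $t_2$ to time $t$ is a diffeomorphism near $\gamma(t_2)$, and it moves points by a distance at most $t-t_2$. So it locally sends the open ball of center $\gamma(t_1)$ and radius $t_2-t_1$ into $O_1$. We pull the coordinates back by this flow and apply Lemmas 2 and 1 to the arc. We do the same with the reversed arc of $\gamma|_{[t,r]}$. This gives hyperplanes $H_1,H_2\subset\mathbb R^n$ with two properties.
\begin{itemize}
\item[($\alpha$)] For a unit vector $\xi\notin H_i$, one of the segments $\pm(0,\kappa]\xi$ lies in $O_i$. Here $\kappa>0$ is uniform on compact sets of such vectors.
\item[($\beta$)] A nonzero covector that supports $O_i$ at $q$ has kernel $H_i$.
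\end{itemize}

If $\xi\notin H_1\cup H_2$, then for small $\kappa$ one of the two segments lies in $O_1$ and the other in $O_2$. Call $\xi$ {\it outgoing} if $(0,\kappa]\xi\subset O_2$. Exactly one of $\pm\xi$ is outgoing. This property is locally constant, because $\kappa$ is locally uniform and the sets $O_i$ are open. The complement of $H_1\cup H_2$ consists of two half-spaces or of four quadrants. Hence the outgoing vectors are those with $\lambda(\xi)>0$, for a covector $\lambda$ whose kernel is $H_1$ or $H_2$.

Suppose that $\ker\lambda=H_2$, and let $\eta>0$. For outgoing $\xi$ with $\lambda(\xi)\ge\eta$, the segment provided by ($\alpha$) with $i=2$ is the positive one, and its length is uniform. By density, the closure of $O_2$ contains the open cone $\{\lambda(p)>\eta|p|\}$ near $q$. So this part of the cone misses $O_1$. Thus $\lambda$ supports $O_1$, and ($\beta$) gives $H_1=H_2$. The case $\ker\lambda=H_1$ is symmetric.

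Now ($\alpha$) shows that, near $q$ and apart from the vertex, the cone $\{\lambda(p)\le-\eta|p|\}$ lies in $O_1$ and the opposite cone lies in $O_2$. Since $O_1\subset B(t)$ and $O_2\cap B(t)=\emptyset$, the theorem follows.\quad$\square$

\medskip\noindent{\bf Proof of Theorem 2.} By Lemma~1, $H_u=\{y=0\}$ for all minimizers $u$ for $q$. These minimizers form a compact set by (F1). Fix $\eta>0$ and let $\Xi$ be the set of unit vectors with $y\ge\eta|x|$. Lemma~2, a finite covering and (F1) give $\kappa>0$ with the following property. For all $p$ near $q$ and all $\xi\in\Xi$, we have $d<d(p)$ on one of the segments $p\pm(0,\kappa]\xi$.

Decrease $\kappa$ so that $d>t$ on the compact set $q+\kappa\Xi$. For $p$ close enough to $q$ this excludes the positive segment. Therefore
$$
d(p-s\xi)<d(p),\qquad 0<s\le\kappa,\quad\xi\in\Xi. \eqno(5)
$$
In particular, the continuous function $d$ is strictly increasing in $y$ near $q$. This defines $h$ and shows that it is continuous. By (5), the direction between two points of the same sphere, both close enough to $q$, is never in $\Xi$. So $h$ is $\eta$-Lipschitz in $x$ near $(0,t)$.\quad$\square$

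\medskip\noindent{\bf Proof of Theorem 3.} In corank 1 the segments of Lemma~2 can be replaced by Euclidean balls.

\begin{lemma}
Let $u$ be a minimizer for $q$ of corank 1. The minimizers $v$ close to $u$ have unit multipliers $\lambda_v$, continuous in $v$, such that for all $p$ in a fixed neighborhood of $q$
$$
d(p)\ge\|v\|\ \Rightarrow\ \lambda_v(p-F(v))\ge-C|p-F(v)|^2.
$$
\end{lemma}

\noindent{\bf Proof.} Take coordinates centered at $q$ with $E_u=\{y=0\}$. The map $w\mapsto(x(F(w)),\|w\|)$ is a submersion at $u$. So it has a local section $w_v(x,\rho)$ through every $v$ close to $u$, jointly smooth in $(v,x,\rho)$. Write $F(w_v(x,\rho))=(x,g_v(x,\rho))$.

Fix $\rho_1<\|u\|$ close to $\|u\|$. Since $d(q)>\rho_1$, we have $g_u(0,\rho_1)\ne0$. Choose the sign of $y$ so that this number is negative. Then $g_v(x,\rho_1)<y$ for $v$ near $u$ and $(x,y)$ near $q$. If also $y<g_v(x,\|v\|)$, then $y=g_v(x,\rho)$ for some $\rho<\|v\|$, and so $d(x,y)<\|v\|$.

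The graph of $g_v(\cdot,\|v\|)$ passes through $F(v)$ and has uniformly bounded curvature. Its tangent hyperplane there is contained in $E_v$, hence equals $E_v$ when $v$ is a minimizer. Its upward unit conormal is the required $\lambda_v$.\quad$\square$

\medskip
(a) Cover the minimizers for $q$ by the interiors of finitely many closed neighborhoods given by Lemma~3. For $p$ near $q$, let $\mathcal N(p)$ be the set of all covectors $\lambda_v$ that these neighborhoods assign to minimizers for $p$. By (F1), these sets are nonempty and $\mathcal N$ has a closed graph. For $p,p'$ near $q$,
$$
d(p')\ge d(p),\ \ \lambda\in\mathcal N(p)\ \Rightarrow\ \lambda(p'-p)\ge-C|p'-p|^2. \eqno(6)
$$

Taking $p=q$, we see that for each $\lambda\in\mathcal N(q)$ the set $\{d<t\}$ contains an open Euclidean ball with outer normal $\lambda$ at $q$. Conversely, let $p_j\in B(t)$ tend to $q$ with limit direction $\xi$. Apply (6) with $p=p_j$, $p'=q$ and pass to the limit. We obtain $\lambda(\xi)\le0$ for some $\lambda\in\mathcal N(q)$. So the tangent cone exists and equals $\bigcup_{\lambda\in\mathcal N(q)}\{\lambda\le0\}$.

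If this is one half-space, then $\mathcal N(q)$ is one covector, and the last paragraph shows that it is an outer normal. In the coordinates of Theorem~2, the covectors of $\mathcal N(p)$ tend to $dy$ as $p\to q$. For two points of $S(\rho)$, inequality (6) now gives
$$
h(x',\rho)\ge h(x,\rho)+\ell_{x,\rho}(x'-x)-C'|x'-x|^2
$$
with a linear function $\ell_{x,\rho}$. Hence $h+C'|x|^2$ is convex in $x$.

If a shortest path continues past $q$ by an arc of corank 1, then Theorem~1 gives the tangent hyperplane. Lemma~3 for the reversed arc gives an open Euclidean ball that misses $B(t)$ and has $q$ on its boundary. So $S(t)$ passes between two balls tangent at $q$, and $|h(x,t)|\le C|x|^2$.

(b) We work in a small neighborhood where (6) holds. Let $\lambda_0$ be a unit covector. Consider the points of $S(t)$ at which $\mathcal N$ contains a covector within $1/4$ of $\lambda_0$. For two such points, (6) applied in both orders gives
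$$
|\lambda_0(p'-p)|\le\tfrac12|p'-p|. \eqno(7)
$$
So these points lie on a Lipschitz graph. By compactness, $S(t)$ is a finite union of closed subsets of Lipschitz graphs, and its measure is finite.

By the theorems of Rademacher and Lebesgue, at almost every $p\in S(t)$ the limits of secant directions of $S(t)$ include all directions of a hyperplane. By (6), every $\lambda\in\mathcal N(p)$ annihilates this hyperplane. Thus either $\mathcal N(p)$ is one covector, and the tangent hyperplane exists, or $\mathcal N(p)=\{\lambda,-\lambda\}$.

Let $Z$ be the set of points of the second kind, on all spheres together. Take two of them with $\lambda$ within $1/4$ of $\lambda_0$, and apply (6) with $\pm\lambda$ at the one where $d$ is smaller. This gives (7) again. So $Z$ has $\sigma$-finite $(n-1)$-dimensional measure, and only countably many spheres meet it in positive measure. The last assertion follows from Theorem~2.\quad$\square$

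\medskip\noindent{\bf Proof of Theorem 4.} Controls of $\gamma|_{[0,t]}$ are now defined on $[0,t]$, and we scale normal lifts so that $\nu=1$.

\begin{lemma}
Every normal, abnormal or Goh lift of an arc of $\gamma$ extends to a lift of $\gamma$ of the same kind. If a nonzero multiple of $\lambda_{t'}$ supports $B(t')$ at $\gamma(t')$, then $\gamma|_{[0,t]}$ is the only shortest path from $q_0$ to $\gamma(t)$ for each $t<t'$.
\end{lemma}

\noindent{\bf Proof.} If $\lambda_\tau$ is normal, it solves an analytic differential equation by (F3). Suppose it is abnormal. For a covector $\mu$ consider the linear map
$$
L(\mu):v\mapsto\bigl(\langle\mu,[X_v,[X_i,X_j]]\rangle\bigr)_{i,j}.
$$
Differentiating the Goh condition, we see that the control of any Goh lift $\mu_\tau$ lies in $\ker L(\mu_\tau)$ almost everywhere. By (3), $\ker L(\lambda_\tau)=\mathbb Ru(\tau)$. So for $\mu$ near $\lambda_\tau$ the least eigenvalue of $L(\mu)^*L(\mu)$ is simple, with an analytic unit eigenvector $U(\mu)$. Any unit speed Goh lift in this region has control $\pm U(\mu_\tau)$. It therefore moves along an integral curve of a fixed analytic vector field on $T^*M$. If its projection is a shortest path, it does so without turning back.

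In both cases $\gamma$ is analytic, and so are the covectors transported along it. The identities that define the three kinds of lifts extend by analyticity.

Now join any shortest path ending at $\gamma(t)$ to $\gamma|_{[t,t']}$. The result is a shortest path. By Lemma~1 and (F2), it has a normal or Goh lift equal to $\lambda_\tau$ on $[t,t']$. By the uniqueness for the differential equations above, this path is $\gamma|_{[0,t']}$.\quad$\square$

\begin{lemma}
Assume that $t>0$ is small, or that $t<t'$ and $\lambda_{t'}$ supports $B(t')$ at $\gamma(t')$. Let $\mu_\tau$ be a normal or Goh lift of $\gamma$. Then $\lambda_t+\varepsilon\mu_t$ supports $B(t)$ at $q=\gamma(t)$ for all small $\varepsilon\ge0$.
\end{lemma}

\noindent{\bf Proof.} {\it Normal $\lambda_\tau$.} We claim that $Q_{\lambda_t}$ is coercive on $\ker D_uF$. For small $t$ this follows from $|D_u^2F(v,v)|\le Ct\|v\|^2$. In the other case, extension of controls by zero identifies $Q_{\lambda_t}$ with a restriction of $Q_{\lambda_{t'}}$, which is nonnegative by Lemma~1. Since $D_u^2F$ is compact, it suffices to exclude null vectors.

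A null vector $v$, extended by zero, lies in the kernel of $Q_{\lambda_{t'}}$. So on $[0,t']$ we have $\langle v,\cdot\rangle-\lambda_{t'}D_u^2F(v,\cdot)=\psi D_uF$ for some covector $\psi$. This is the linearized multiplier equation: $v$ is the variation of the control along a solution of the linearized Hamiltonian system. On $[t,t']$ the variations of the control and of the point vanish, so there the solution is an abnormal lift. By Lemma~4 this lift extends to an abnormal lift $\psi_\tau$ of $\gamma$. As $\lambda_\tau+s\psi_\tau$ are normal lifts of $\gamma$, the extension solves the linearized system with zero variation of the control. The two solutions coincide, hence $v=0$.

The claim remains true for $\lambda'=\lambda_t+\varepsilon\mu_t$, whose coefficient $\nu'$ is positive. For large $C$ the function
$$
w\mapsto\tfrac{\nu'}2\|w\|^2-\lambda'(F(w)-q)+C|F(w)-q|^2
$$
has a critical point at $u$ with a coercive Hessian. Thus $\lambda'(F(w)-q)\le C|F(w)-q|^2$ for $w$ near $u$ with $\|w\|\le\|u\|$. The minimizer for $q$ is unique, by (F3) or Lemma~4. By (F1), such controls $w$ reach all points of $B(t)$ near $q$.

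\smallskip
{\it Abnormal $\lambda_\tau$.} Near $\gamma$ choose a smooth orthonormal frame $Y_0,\ldots,Y_l$ and coordinates $(y,\zeta)$, $\zeta=(x,z)\in\mathbb R^l\times\mathbb R^{n-l-1}$. We require that $\gamma(\tau)=(\tau,0)$, and that $Y_0=\partial_y$, $Y_i=\partial_{x_i}$ on the axis $\zeta=0$.

Let $f$ be a function whose differential along $\gamma$ is the lift $\mu_\tau$. The lift is invariant under the flow of $Y_0$, so $Y_0f=\nu+O(|\zeta|^2)$. For $i\ge1$ we have
$$
Y_if=\sum_ja_{ij}(y)x_j+b_i(y)z+O(|\zeta|^2).
$$
For a normal lift we put $f_\mu=f$. For a Goh lift the matrix $(a_{ij})$ is symmetric, and we put $f_\mu=f-\frac12\sum a_{ij}x_ix_j-\sum x_ib_iz$. Then $Y_if_\mu=O(|\zeta|^2)$ for all $i$. In both cases
$$
\Bigl(\sum_{i=0}^l(Y_if_\mu)^2\Bigr)^{1/2}\le\nu+C|\zeta|^2. \eqno(8)
$$

Normalize $f_\lambda=0$ on $\gamma$ and write $Y_0f_\lambda=-R_y(x,z)+O(|\zeta|^3)$, where $R_y$ is a quadratic form. Along $\gamma$, the Hessians of all $Y_if_\lambda$ have $\dot\gamma$ in their kernels. So for $Y=\sum_{i\ge1}c_iY_i$ we have there
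$$
[Y,[Y,Y_0]]f_\lambda=YYY_0f_\lambda=-2R_y(c,0).
$$
By (3), $R_y(\cdot,0)$ is positive definite. Write also $Y_0z=A(y)z+G(y)x+O(|\zeta|^2)$. For $x\in L_2$ let $z_x$ solve $\dot z=A(\tau)z+G(\tau)x$, $z(0)=0$, and put $I_t(x)=\int_0^tR_\tau(x,z_x)\,d\tau$. We claim that
$$
I_t(x)\ge c\|x\|^2-C|z_x(t)|^2,\qquad c>0. \eqno(9)
$$

For small $t$ this holds with $C=0$ and a uniform $c$, since $\|z_x\|=O(t\|x\|)$. Consider the other case. Along a variation of the control in $\ker D_uF$ on $[0,t']$, the form $Q_{\lambda_{t'}}$ equals $2I_{t'}(x)$, where $x$ is the first variation of the coordinate $x$. Every $x\in H^1_0$ with $z_x(t')=0$ occurs in this way. By Lemma~1 and density, $I_{t'}\ge0$ on $\{x\in L_2:z_x(t')=0\}$.

The form $I_t$ is a compact perturbation of a coercive one. So (9) follows if it has no nonzero null vector with $z_x(t)=0$. Extend such a vector by zero. It minimizes $I_{t'}$ under the linear constraint, so there is $\psi(\tau)$ with
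$$
\dot\psi=-\psi A+\partial_zR,\qquad\psi G=\partial_xR. \eqno(10)
$$
On $[t,t']$ these equations read $\dot\psi=-\psi A$, $\psi G=0$, which means that $\psi\,dz$ is an abnormal lift. Subtracting its extension given by Lemma~4, we may assume that $\psi=0$ on $[t,t']$. The second equation in (10) expresses $x$ linearly through $(z_x,\psi)$. So this pair solves a homogeneous linear system and vanishes on $[t,t']$. Hence $x=0$, and (9) is proved.

Now let $v$ be a control for the frame $Y_i$ with $|v|\le1$ on $[0,t]$. Let $(y,x,z)$ be its trajectory and $p$ its endpoint. The control of $\gamma$ is the basis vector $e_0$; assume that $\sigma=\|v-e_0\|$ is small. We have $\dot y=v_0+O(|\zeta|)$, $\dot x_i=v_i+O(|\zeta|)$ and
$$
\dot z=A(y)z+G(y)x+O(|\zeta|^2+|\zeta||v-e_0|).
$$
The Gronwall inequality gives
$$
\|y-\tau\|_\infty+\|\zeta\|_\infty+\|\dot\zeta\|\le C\sigma,\quad
\|\zeta\|\le C\|x\|,\quad\|z-z_x\|_\infty\le C\sigma\|x\|.
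$$
Since $|v-e_0|^2\le2(1-v_0)$, the equation for $y$ gives $\sigma^2\le C(|p-q|+\|x\|)$. Using $\|\zeta\|_\infty^2\le2\|\zeta\|\|\dot\zeta\|$, we get
$$
\int_0^t|\zeta|^2|v-e_0|\,d\tau\le C\|x\|^{3/2}\sigma^{3/2}\le C\|x\|^{3/2}|p-q|^{3/4}+C\|x\|^{9/4}.
$$
On the other hand,
$$
f_\lambda(p)=\int_0^t\sum v_iY_if_\lambda\,d\tau\le-I_t(x)+C\sigma\|x\|^2+C\int_0^t|\zeta|^2|v-e_0|\,d\tau .
$$
By (9) and the Young inequality, for small $\sigma$,
$$
f_\lambda(p)-f_\lambda(q)\le-\tfrac c2\|x\|^2+C|p-q|^2.
$$
Also $f_\mu(p)-f_\mu(q)\le C\|x\|^2$ by (8). Adding $\varepsilon$ times this inequality, we obtain $(\lambda_t+\varepsilon\mu_t)(p-q)\le C|p-q|^2$ for small $\varepsilon\ge0$.

It remains to see that all points of $B(t)$ near $q$ are reached with small $\sigma$. For small $t$ this holds because $\sigma\le2\sqrt t$ and all constants are uniform. In the other case it follows from Lemma~4 and (F1).\quad$\square$

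\medskip
We can now prove the equivalences. Assume (e). If $\lambda_\tau$ is normal, then $\gamma$ has no nonzero abnormal lift, since adding one to $\lambda_\tau$ gives a normal lift. By Lemma~4, all arcs have corank 1. If $\lambda_\tau$ is abnormal, then Lemma~4 shows that all arcs are strictly abnormal with proportional Goh lifts. In both cases (d) holds.

Theorem~1 gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is obvious. Also (a)$\Rightarrow$(c), because $\lambda_{t'}$ supports $B(t')$ for small $t'$ by Lemma~5. If (b) or (c) holds, then Lemma~5 applies at a point with a tangent hyperplane. All supporting covectors at such a point are proportional, so $\mu_t\in\mathbb R\lambda_t$. This is (e).

Finally, assume these properties. By Lemma~1, (F2), Lemma~4 and (e), the outer normal at $\gamma(t')$ is a multiple of $\lambda_{t'}$ for every $t'<r$. By Lemma~4, the shortest path to each $\gamma(t)$, $0<t<r$, is unique. So Theorem~2 applies.\quad$\square$

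\end{document}
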